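\documentclass[a4paper,10pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dlog}{d\log}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Example}{Example}
\newtheorem{Remark}{Remark}

\title{Dynamic balancing of planar linkages beyond the four-bar}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Moore, Schicho and Gosselin determined all planar four-bar mechanisms that can be dynamically balanced by the masses of their own links. We solve the same problem for all Watt and Stephenson six-bar mechanisms, in every kinematic mode and with any link as the base. There are nine families. In contrast with the four-bar case, some balanced mechanisms have an irreducible configuration curve and no uncertainty configuration. We also prove that a planar linkage with revolute joints and generic dimensions can never be balanced, whatever its number of links, loops and degrees of freedom. Both proofs study the angular momentum at the points at infinity of a complex curve.
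\end{abstract}

\section{Introduction}

A mechanism is dynamically balanced if its centre of mass is at rest and its angular momentum is zero during every motion. Such a mechanism does not shake its support, which matters in fast manipulators, precision instruments and spacecraft. The first condition can usually be met with counterweights \cite{BL}. The second usually calls for counter-rotating parts \cite{Kochev}, so it is useful to know when the links alone suffice.

Ricard and Gosselin \cite{RG} discovered four-bar mechanisms for which they do, and these have served as modules of larger mechanisms \cite{GVCW}. Moore, Schicho and Gosselin \cite{MSG} proved that the list is complete: a balanced four-bar is an antiparallelogram or a deltoid whose lengths satisfy an inequality. In particular, its configuration curve is reducible. Moore \cite{Moore} also treated spherical four-bars and the static balancing of Bennett linkages. De Jong, M\"uller and Herder \cite{JMH} compute the balancing conditions of a linkage with given dimensions. Six-bars have been studied by numerical optimization \cite{Walker,BK}. We know of no earlier classification of the balanceable dimensions of linkages with two loops.

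The aim of this paper is to give such a classification for all six-bars (Theorem~\ref{th:six} and Table~\ref{tab}), and to settle the generic case for all planar linkages (Theorem~\ref{th:gen}). The six-bar solutions are not all assembled from balanced four-bars. Example~\ref{ex} is a balanced Watt mechanism with an irreducible configuration curve, and neither of its two four-bars can be balanced on its own.

Several ingredients come from elsewhere. The complex model is that of \cite{MSG}, whose toric division we replace by poles and residues. Points at infinity are used as in the theory of bonds \cite{HSS}. Shifting point masses across joints and comparing coefficients of independent vectors are standard in static balancing \cite{BL,Walker}. That linear relations between angular velocities help in moment balancing is also a known principle \cite{Kochev,Wijk}. Several motions in Table~\ref{tab}, such as similar quadrilaterals and the reversor, are classical \cite{Kempe}. The counting condition (\ref{eq:count}) comes from the rigidity theory of Tay and Whiteley \cite{Whiteley}.

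Section 2 sets up the model and a normal form for the masses. Section 3 describes the four-bar curve at infinity. The two theorems are stated and proved in Section 4, and the families are tabulated in Section 5.

\section{Model}

\subsection{Representation of planar linkages}

A linkage is a connected graph whose vertices are the links and whose edges are revolute joints. One link $o$ is the base. The point of link $i$ with local coordinate $\xi\in\C$ has position $t_i+z_i\xi$, where $z_i=e^{\ii\theta_i}$, $t_o=0$ and $z_o=1$.

Let $p_1,\dots,p_r$ be the positions of the joints along a cycle $c$. Each side $s_k=p_{k+1}-p_k$ is a constant multiple of some $z_i$, so $\sum s_k=0$ is a linear equation in $z=(z_i)$. Let $V$ be the complex vector space defined by these loop equations, with $z_o$ treated as a variable, and let $V_0=V\cap\{z_o=0\}$. The position of any point of any link is a linear form on $V$.

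\subsection{Kinematic model}

The complex configurations are the $z\in V$ with nonzero coordinates and $(\bar z_i^{-1})\in V$, up to a common factor. The map $z\mapsto\bar z^{-1}$ is called \emph{conjugation}, and its fixed points are the real configurations. A \emph{mode} is an irreducible component $X$ of positive dimension whose real points are Zariski dense. We write $U\subseteq V$ for its linear span. Formulas are extended from the real points to $X$ by replacing $\bar z_i$ with $z_i^{-1}$. The extension of $\bar L$ is written $\tilde L$.

\begin{Definition}
An \emph{angle relation} of $X$ is a real vector $\lambda$ with $\sum\lambda_i=0$ and $\sum\lambda_i\,d\theta_i=0$ on $X$. These vectors form a space $\Lambda$. We put $Q_\lambda=\sum\lambda_i|z_i|^2$.
\end{Definition}

If $X$ is a curve, the second condition says that $\sum\lambda_i\dv(z_i/z_o)=0$ on its smooth compactification. Hence $\Lambda$ is spanned by integer vectors.

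\subsection{Static and dynamic balancing}

A \emph{distribution} assigns to each moving link a mass $m_i\in\R$, a first moment $q_i\in\C$ and a moment of inertia $J_i\in\R$, both taken about $\xi=0$. It is \emph{physical} if $m_i>0$ and $m_iJ_i>|q_i|^2$. The polar moment about the origin is the Hermitian form
\[
M=\sum_{i\ne o}\bigl(m_i|t_i|^2+2\re(q_iz_i\bar t_i)+J_i|z_i|^2\bigr)
\]
on $V$. For a physical distribution it is positive definite on $V_0$. Write $M(v,w)=\sum M_{ij}v_i\bar w_j$. With $z_o=1$, the value of the polar moment is $f=M(z,z)$, and the angular momentum is the differential form
\begin{equation}\label{eq:H}
H=\im M(dz,z)=\frac1{2\ii}\sum_{i,j}M_{ij}\frac{z_i}{z_j}(\dlog z_i+\dlog z_j).
\end{equation}
A distribution is \emph{statically balanced} on $X$ if $\sum(m_it_i+q_iz_i)$ is a multiple of $z_o$ on $U$. It is \emph{dynamically balanced} if in addition $H=0$ on $X$. The mode is \emph{balanceable} if some physical distribution is dynamically balanced.

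Call a Hermitian form $Q$ \emph{null} if $Q(z,z)=0$ and $Q(dz,z)=0$ on $X$. This does not depend on how $z$ is scaled, and $Q_\lambda$ is null exactly when $\lambda\in\Lambda$. If $H=0$ and $f$ is constant, then $M-f|z_o|^2$ is null, because $M(dz,z)=\frac12df+\ii H$.

\subsection{A normal form for the masses}

Let $\mathcal D(\lambda,\mu)$ be the following distribution. Each moving link $i$ receives the pure inertia $\lambda_i$. At each joint $e$, one link receives a point mass $\mu_e$ and the other a point mass $-\mu_e$; masses on the base are ignored. The point masses cancel or stay at rest. So this distribution is statically balanced, and $H=\sum\lambda_i\,d\theta_i$. For a cycle $c$ put
\[
A_c=\sum_{j<k}\im(s_k\bar s_j),\qquad
\Gamma_c=\im A_c(dz,z)=\frac12\sum_{j<k}\im(s_k\bar s_j)(d\theta_j+d\theta_k),
\]
where $\theta_k$ is the angle of the link that carries $s_k$.

\begin{Lemma}\label{le:normal}
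If $U=V$, every statically balanced distribution satisfies
\[
M=\sum\lambda_i|z_i|^2+\sum\kappa_cA_c,\qquad H=\sum\lambda_i\,d\theta_i+\sum\kappa_c\Gamma_c,
\]
where $c$ runs through a cycle basis. The real coefficients can be chosen so that the distribution is some $\mathcal D(\lambda,\mu)$ if all $\kappa_c$ vanish.
\end{Lemma}

\begin{proof}
Subtract pairs of opposite point masses along a spanning tree until all $m_i$ are zero. Static balance then says that $\sum q_iz_i$ is, modulo $z_o$, a complex combination of the loop equations $\sum s_k$. Real multiples of a loop equation are produced by opposite point masses at the joints of the cycle. The multiple $-\ii\kappa/2$ contributes $\kappa\sum\im(s_k\bar p_k)=\kappa A_c$ to $M$, up to terms $|z_i|^2$. Only pure inertias remain.
\end{proof}

\begin{Lemma}\label{le:tree}
Suppose that the moving links form a tree and that $Q_\lambda$ is positive definite on $V_0$. Then $\mathcal D(\lambda,\mu)$ is physical for some $\mu$.
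\end{Lemma}

\begin{proof}
Detach the tree from the base and put large masses at the former base joints. The total polar moment is then positive definite on the space of all $(t_i,z_i)_{i\neq o}$ compatible with the joints of the tree. Take a leaf with joint $p$. Its own form is positive definite on $p=0$, so its minimum for given $p$ is $\mu|p|^2$ for some real $\mu$. Move the mass $\mu-\varepsilon$ at $p$ to the neighbouring link. For small $\varepsilon>0$, the leaf becomes physical and the form of the remaining tree is positive definite. Now use induction.
\end{proof}

\section{Toric geometry}

Points and divisors of a curve are taken on its smooth compactification.

\begin{Lemma}\label{le:pole}
Normalize $z_o=1$. Suppose that at some point the variables occurring in a Hermitian form $M$ have only the orders $k$ and $k+r$, where $r\geq1$ and $2k+r\ne0$. If $H$ has at most a simple pole there, then $f$ has pole order less than $r$.
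\end{Lemma}

\begin{proof}
In a local parameter $t$, the coefficient of $t^{-r-1}dt$ in (\ref{eq:H}) is $(2k+r)/2\ii$ times the coefficient of $t^{-r}$ in $f$.
\end{proof}

Consider a four-bar $\sum_{i=1}^4l_iz_i=0$ with real $l_i\ne0$. The numbering need not follow the cyclic order, and we may replace $(l_i,z_i)$ by $(-l_i,-z_i)$. Put
\[
d_{ij}=l_iz_i+l_jz_j,\qquad \tau_{ij}=l_jz_i+l_iz_j .
\]
In the projective plane $\sum l_iz_i=0$, the configurations lie on the cubic
\begin{equation}\label{eq:cubic}
\tau_{12}z_3z_4+\tau_{34}z_1z_2=0 .
\end{equation}
It leaves the torus at the six points $B_{ij}=\{z_i=z_j=0\}$, called \emph{bonds}. By (\ref{eq:cubic}), $B_{12}$ is a smooth point with tangent $\tau_{12}=0$, and $z_1,z_2$ have simple zeros there. The tangent has higher contact exactly when $|l_3|=|l_4|$. The conjugate of $B_{12}$ is $B_{34}$.

The cubic is reducible exactly when the lengths are equal in two pairs \cite{MSG}. So, up to numbering, a component $\cC$ is of one of three kinds.
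\begin{itemize}
\item A \emph{line}: $l_1=l_2$, $l_3=l_4$, $z_2=-z_1$, $z_4=-z_3$.
\item A \emph{conic}: $l_1=l_2$, $l_3=l_4$, $|l_1|\ne|l_3|$, $z_1z_2=z_3z_4$. This is the antiparallelogram or the deltoid. Its bonds are $B_{13},B_{24},B_{14},B_{23}$.
\item An irreducible \emph{cubic}.
\end{itemize}
At a singular point of the cubic, $(l_iz_i)$ is proportional to $(l_i/z_i)$. After a change of signs this point is $(1:1:1:1)$ and $\sum l_i=0$. Real motion then requires two positive and two negative $l_i$, and the point is a node with real branches. We call such an irreducible cubic \emph{nodal}, and always use these signs for it.

On an irreducible cubic, $z_1z_2/(z_3z_4)$ has divisor $2B_{12}-2B_{34}$, so a square root would have degree one. Therefore
\begin{equation}\label{eq:root}
\begin{gathered}
z_1z_2/(z_3z_4)\text{ has a rational square root if and only if $\cC$ is nodal,}\\
\text{and then the root takes the values $1$ and $-1$ on the two branches of the node.}
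\end{gathered}
\end{equation}

For a linear form $\delta\neq0$ on $\cC$, the function $\delta\tilde\delta$ has divisor $\dv\delta+\overline{\dv\delta}-\sum B$, where $B$ runs through the bonds of $\cC$. A form that vanishes at two distinct non-conjugate bonds is a multiple of some $z_i$. It follows that these multiples are the only forms of constant modulus on $\cC$; on a line this is clear directly.

\begin{Lemma}\label{le:four}
(a) A Hermitian form on the span of $\cC$ that is constant on $\cC$ is diagonal, except that on a conic one may add a real multiple of $N=\im(d_{13}\bar d_{14})$. The differential $N(dz,z)$ has a non-real residue.

(b) Let $M$ be a Hermitian form on the span of $\cC$, positive definite on $z_o=0$, where $o\le4$. If $H=0$, then $\cC$ is a conic and $M=f|z_o|^2+\lambda(|z_1|^2+|z_2|^2-|z_3|^2-|z_4|^2)$ with constants $f,\lambda$.
\end{Lemma}

\begin{proof}
(a) For a line this is immediate. Otherwise, the absence of poles gives $M(B,\bar B)=0$ for each bond. In the coordinates $l_iz_i$, these conditions read $M(e_i-e_j,e_k-e_l)=0$. On a cubic, they impose two independent conditions on the real part of $M$ and three on the imaginary part. This leaves $9-5=4$ dimensions, which are filled by the diagonal forms. On a conic, $9-4=5$ dimensions remain. There $d_{13}\tilde d_{14}=l_1^2-l_3^2$, so $N(z,z)=0$ and
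\[
N(dz,z)=\frac{l_1^2-l_3^2}{2\ii}\,\dlog\frac{d_{13}}{d_{14}} .
\]

(b) By Lemma~\ref{le:pole}, $f$ has no poles, so it is constant. Thus $M-f|z_o|^2$ is null and nonzero. Each $\dlog z_i$ has real residues, so by (a) this form is diagonal. On a line, a null diagonal form is zero. Otherwise the residues give $\lambda_i+\lambda_j=0$ for every bond $B_{ij}$, and the claim follows.
\end{proof}

Part (b) is in essence the theorem of \cite{MSG}, in the form needed below.

\section{Balancing}

\subsection{Problem description}

A \emph{six-bar} consists of a four-bar with links $1,\dots,4$ and a dyad. The dyad is a chain of two links $5,6$, of lengths $a,b>0$, joining two arbitrary points $P,P'$ on links of the four-bar. Any of the six links may be the base. This covers all Watt and Stephenson mechanisms, including those with double joints. The second loop equation is
\[
\delta=az_5+bz_6,
\]
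where $\delta=P'-P$ is a linear form in $z_1,\dots,z_4$. We classify the data up to renumbering $1,\dots,4$, exchanging $5$ and $6$, changing signs as above, rescaling either loop equation, and multiplying $\delta$ by a unit complex number.

Two kinds of modes need a name. The dyad is \emph{parallel} if $z_5$ and $z_6$ are constant multiples of some $z_i$ and $z_j$ with $i,j\le4$. The mode is a \emph{reversor} if the four-bar moves on a conic, $z_5/z_6=c\,z_1/z_3$ for a constant $c$, and $z_2z_6/z_3^2$ is constant. A reversor has the null form
\[
N^*=\im(z_5\bar z_6-2c\,z_1\bar z_3+c\,z_4\bar z_2).
\]

\begin{Theorem}\label{th:six}
Let $X$ be a mode of a six-bar.
\begin{enumerate}
\item[(a)] If $X$ is balanceable, it belongs to one of the nine families of Table~\ref{tab}. Every family contains balanceable modes.
\item[(b)] A physical, statically balanced distribution is dynamically balanced if and only if $M=f|z_o|^2+Q_\lambda$ on $U$ for a constant $f$ and some $\lambda\in\Lambda$. For a reversor, a real multiple of $N^*$ may be added to the right-hand side.
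\item[(c)] Let $X$ be in one of the families 1--8, without a parallel dyad, and not a reversor. Its physical balanced distributions are exactly the physical ones among the $\mathcal D(\lambda,\mu)$ with $\lambda\in\Lambda$. If the moving links form a tree, one exists if and only if some $Q_\lambda$, $\lambda\in\Lambda$, is positive definite on $V_0$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{th:gen}
Consider a planar linkage with any graph, in a configuration where the real coordinates of the joints are algebraically independent over $\Q$. If the linkage can move, no physical distribution is dynamically balanced for all motions near this configuration.
\end{Theorem}

\begin{Example}\label{ex}
Let link 1 be the base, and let link 2 turn about the origin. Join the point $3z_2$ to the fixed point $4$ by two links $3,4$ of length $3$. Join the point $4z_2$ to the fixed point $3$ by two links $5,6$ of length $2$. Both dyads are isosceles, and $4z_2-3=-z_2\overline{(3z_2-4)}$. Hence
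\[
\dot\theta_3+\dot\theta_4+\dot\theta_5+\dot\theta_6=2\dot\theta_2 .
\]
Let $4$ and $6$ be the links attached to the base. The following physical distribution is balanced.
\begin{center}
\begin{tabular}{|l|ccccc|}
\hline
Link & 2 & 3 & 4 & 5 & 6\\
\hline
Mass & 295 & 5 & 200 & 11 & 220\\
Centre of mass & $0.2$ & $6$ & $-0.15$ & $4$ & $-0.2$\\
Inertia about the centre of mass & $9.2$ & $10$ & $5.5$ & $12$ & $3.2$\\
\hline
\end{tabular}
\end{center}
On link 2 the centre is measured from the origin along $z_2$. On the other links it is measured from the outer joint towards the middle joint of the dyad.

Indeed, this is $\mathcal D(\lambda,\mu)$ with $\lambda_2=-200$ and $\lambda_3=\dots=\lambda_6=100$. Going from link 2 to the base, the point masses are $\pm5,\pm10,210$ along the first dyad and $\pm11,\pm22,242$ along the second. There is also a mass $279$ at the origin.

With $D=|3z_2-4|^2$, the dyads define double covers of the $z_2$-line branched at $D\in\{0,36\}$ and at $D\in\{0,16\}$. The branch sets differ, so the configuration curve is irreducible. On its real part $1\le D\le16$. There the first dyad is never aligned, and the second is aligned only at $D=16$, where $dD/d\theta_2\ne0$. So the real curve is smooth.
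\end{Example}

\subsection{Six-bars: the polar moment is constant}

In this subsection and the next two, $X$ carries a physical, dynamically balanced distribution.

If $\delta=0$ on $X$, the dyad and the frozen four-bar can turn rigidly against each other about $P=P'$. This motion has nonzero angular momentum, so $\delta\ne0$. Put $u=z_5/z_6$ and $D=\delta\tilde\delta$. Then
\begin{equation}\label{eq:D}
D=a^2+b^2+ab(u+u^{-1}),\qquad z_6=\frac{\delta}{au+b}.
\end{equation}
So $X$ is a curve that covers a component $\cC$ of the four-bar. If the degree is two, we speak of the \emph{irreducible case}; the sheets are then exchanged by $u\mapsto u^{-1}$. If the degree is one, we speak of the \emph{reducible case}.

If the dyad is parallel, Lemma~\ref{le:four}(b) gives family 8 and the formula in Theorem~\ref{th:six}(b). This includes the case of constant $D$. If the dyad is not parallel and $\cC$ is a line, then $\delta=pz_1+qz_3$ with $pq\ne0$. Applying the same lemma to the four-bar equation $pz_1+qz_3=az_5+bz_6$ gives family 9 and the formula.

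We exclude these cases from now on. Then $z_5$ is not a linear form on $\cC$, so $U=V$ has dimension four.

Let $m$ be the total moving mass and $P_0$ its centre. Then $M$ is the polar moment about $P$, plus $m|P_0|^2-m|P_0-P|^2$. By static balance, $P_0$ is a point of the base. Hence every term involves only $z_1,\dots,z_4$ or only $z_5,z_6$. Using $|\delta|^2$ to remove $\re(z_5\bar z_6)$, we get
\begin{equation}\label{eq:split}
M=M'(z_1,\dots,z_4)+\alpha|z_5|^2+\beta|z_6|^2+2\gamma\im(z_5\bar z_6).
\end{equation}
For any form of this shape, the vector $v_*=(0,0,0,0,b,-a)\in V$ satisfies
\begin{equation}\label{eq:pair}
M(v,v_*)=(\alpha b+\ii\gamma a)v_5+(-\beta a+\ii\gamma b)v_6 .
\end{equation}

\begin{Lemma}\label{le:const}
The function $f$ is constant. In the irreducible case, $\gamma=0$.
\end{Lemma}

\begin{proof}
Let $f'=M'(z,z)$. It is a function on $\cC$ with at most simple poles, all at bonds. Poles of $f$ can only lie above bonds.

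Suppose that $D$ has a pole at the bond $B$. By (\ref{eq:D}), the cover is unramified there and $u$ has a simple zero or pole. The variables $z_1,\dots,z_4$ have two consecutive orders, and $z_5,z_6$ have the same two orders. So $f$ is regular above $B$ by Lemma~\ref{le:pole}. In the irreducible case, the polar parts of $u-u^{-1}$ on the two sheets are opposite and those of $f'$ are equal. Since such a bond exists, $\gamma=0$.

Now suppose that $D$ is finite at $B$. Then $u$ is finite and nonzero, so the last three terms of (\ref{eq:split}) contribute at most a simple pole to $H$. Apply Lemma~\ref{le:pole} to $M'$, with $r$ the ramification index. It shows that $f'$, and hence $f$, is regular, unless $r=2$ and $k=-1$.

This exception requires the irreducible case and a base in the dyad, say $o=6$. At a ramification point $u=\pm1$. If $a\ne b$, then $z_1/z_6=(au+b)z_1/\delta$ has even order, so $k\neq-1$. If $a=b$, normalize $z_1=1$. In these coordinates
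\[
H=\im M'(dz,z)-f'd\theta_6+\alpha\,d(\theta_5-\theta_6).
\]
Here $z_5z_6=\delta/\tilde\delta$ is a function on $\cC$. So the part of $H$ that is odd under the exchange of sheets is $(\frac12f'+\alpha)\,d(\theta_5-\theta_6)$. It vanishes, so $f'$ is constant.
\end{proof}

Thus $Q=M-f|z_o|^2$ is null. It has the shape (\ref{eq:split}), and from now on $\alpha,\beta,\gamma$ denote its coefficients. It is positive definite on $V_0$, and its isotropic vectors span $V$. Hence
\begin{equation}\label{eq:sig}
Q\text{ has signature }(3,1).
\end{equation}
If $\gamma=0$, then Lemma~\ref{le:four}(a) and the reality of the residues of $\dlog z_i$ give $Q=Q_\lambda$ with $\lambda\in\Lambda$. By (\ref{eq:sig}), at least three $\lambda_i$ are then positive, and $(\lambda_5,\lambda_6)\ne(0,0)$.

\subsection{Six-bars: irreducible case}

Above a pole of $D$, the orders of $z_5$ and $z_6$ are interchanged between the two sheets. Therefore $\lambda_5=\lambda_6\ne0$, and $\dlog(z_5z_6)$ is a combination of $\dlog z_1,\dots,\dlog z_4$. The function
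\[
\frac{z_5z_6\tilde\delta}{\delta}=\frac{a+bu}{au+b}
\]
is inverted by the exchange of sheets, while its logarithmic differential is invariant. So it is constant. This gives $a=b$ and $z_5z_6=\delta/\tilde\delta$. The angle relation also shows that $\delta/\tilde\delta$ has no zeros or poles away from the bonds. In other words, the part of $\dv\delta$ outside the bonds is self-conjugate.

\subsubsection{The four-bar curve is a cubic}

After renumbering, $\delta$ vanishes at no bonds other than $B_{12}$ and $B_{34}$, and its order at $B_{12}$ exceeds its order at $B_{34}$ by some $k\in\{0,1,2,3\}$. Comparison of divisors gives
\[
2(d\theta_5+d\theta_6)=(1+k)(d\theta_1+d\theta_2)+(1-k)(d\theta_3+d\theta_4).
\]
A cubic has no nonzero angle relation of its own, so $\lambda$ is a multiple of this one. For $k=1$, only two $\lambda_i$ would be positive. For $k=3$, the line $\delta=0$ is a flex tangent at $B_{12}$, which is family 2.

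If $k$ is even, (\ref{eq:root}) shows that $\cC$ is nodal and that $\delta/(\tilde\delta z_1^2)$ takes opposite values on the two branches. Hence $\delta$ vanishes at the node. This uses two of its three zeros, so $k=0$ and the third zero is real. We obtain family 5.

\subsubsection{The four-bar curve is a conic}

There are three possibilities for $\dv\delta$. If it is self-conjugate, we can scale $\delta$ so that $\delta/\tilde\delta=z_1z_2$. The forms $z_1+z_2$, $\ii(z_1-z_2)$, $\ii(z_3-z_4)$ have this property and are a basis, so $\delta$ is a real combination of them. If $\dv\delta$ is a bond plus a real point, then $\delta=z_1+cz_3$ with $|c|=1$, up to numbering and scale. If it is twice a bond, then $\delta=\tau_{13}$. Together these make up family 7.

\subsection{Six-bars: reducible case}

Now $u$ is a function on $\cC$ with $u\tilde u=1$. In each conjugate pair of poles of $D$ it has one simple zero and one simple pole, and it has no other zeros or poles. The function $D$ has six or four poles on a cubic, and four or two on a conic.

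\subsubsection{Six poles}

After renumbering, the zeros of $u$ are $B_{12},B_{13},B_{14}$. So $u^2$ is a constant multiple of $z_1^3/(z_2z_3z_4)$. By (\ref{eq:root}), $\cC$ is nodal and $u$ takes opposite values on the branches of the node. Both $D$ and $f'$ take equal values there. By (\ref{eq:D}), the values of $u$ are $\pm\ii$, and since $f$ is constant, $\gamma=0$.

It remains to find $\delta,a,b$. Scale so that $l_1=-2$, and number so that $l_4<0$. Put
\[
s=(l_iz_i)_{i\le4},\qquad g=(1,\ l_2-1,\ l_3-1,\ l_4-1).
\]
Both vectors have coordinate sum zero. Determinants of three such vectors are taken in the last three coordinates.

Choose a parameter $t$ on $\cC$ with the node at $t=0,\infty$. For $\{i,j,k\}=\{2,3,4\}$, let $w_k$ be the square root of $z_1z_k/(z_iz_j)$ with $w_k(\infty)=1$. Then
\[
w_k=\frac{t+r_k}{t-r_k},\qquad z=(W:w_2:w_3:w_4),\qquad W=w_2w_3w_4,\qquad u=\pm\ii W .
\]
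Put $\rho_{jk}=w_k(r_j)=-\rho_{kj}$ and $R=\rho_{23}\rho_{34}\rho_{42}$. The loop equation at $t=r_2$ gives $l_2=l_1\rho_{23}\rho_{42}$, and likewise after cyclic permutation of $2,3,4$. So $l_2l_3l_4=l_1^3R^2$, and $R$ is real.

As $t\to r_2$ we have $s\sim l_1W(1,-1,0,0)$ and $\tilde s\to l_1\rho_{34}(0,0,1,-1)$. Hence $\det(g,s,\tilde s)\sim l_1^2l_2\rho_{34}W=l_1^3RW$, and the same holds at $r_3$ and $r_4$. It follows that
\begin{equation}\label{eq:det}
\det(g,s,\tilde s)=l_1^3R\,(W-W^{-1}),
\end{equation}
because the difference of the two sides is odd in $t$ and has no poles.

Write $\delta=L_1+\ii L_2$, where $L_1,L_2$ have real coefficients. By (\ref{eq:D}), (\ref{eq:det}) and Lemma~\ref{le:four}(a), $|\delta|^2$ is a diagonal form plus a nonzero real multiple of $\ii\det(g,s,\bar s)$. So $S=L_1^2+L_2^2$ is a diagonal form $\sum\sigma_is_i^2$ of rank two with kernel $g$. The products $\sigma_ig_i$ are therefore all equal. If they were zero, two of the $g_i$ would vanish, and then one of the lengths would vanish. So $S$ is a multiple of $S_0=\sum s_i^2/g_i$.

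Evaluation at $(1,-1,0,0)$ and $(0,0,1,-1)$ gives the constant in the identity
\[
S_0(v)S_0(v')-S_0(v,v')^2=-\frac{\det(g,v,v')^2}{g_1g_2g_3g_4}.
\]
Since $g_4<0<g_2+g_3$, the form $S_0$ is semidefinite exactly when $l_2,l_3>1$, and then it is positive. Scale $\delta$ so that $S=S_0$. By (\ref{eq:det}), the first equation of (\ref{eq:D}) now holds, for one choice of sign in $u=\pm\ii W$, exactly when
\[
a^2+b^2=\sum\frac{l_i^2}{g_i}=8+\frac{l_2l_3l_4}{g_2g_3g_4},\qquad a^2b^2=8\,\frac{l_2l_3l_4}{g_2g_3g_4}.
\]
This is family 6.

\subsubsection{At most four poles: a residue formula}

Comparison of divisors gives $u=cz_i/z_j$ for some $i,j\le4$, with $|c|=1$. Put
\[
\delta'=acz_i+bz_j,\qquad y=\delta/\delta',\qquad\text{so that}\quad z_5=cz_iy,\quad z_6=z_jy .
\]
Then $|\delta|=|\delta'|$ on the real points of $\cC$. The function $y$ is not constant, and it has no zero or pole at a pole of $D$. Subtract $2\gamma\im(z_5\bar z_6-cz_i\bar z_j)$, which vanishes on $X$, from $Q$ and apply Lemma~\ref{le:four}(a). We get
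\begin{equation}\label{eq:res}
0=Q(dz,z)=\sum\lambda_k\dlog z_k+\kappa N(dz,z)-\ii\gamma(u-u^{-1})\dlog y,
\end{equation}
where $(\lambda_5,\lambda_6)=(\alpha,\beta)$, and $\kappa=0$ on a cubic. At a zero or pole of $y$ that is not a bond, $D=0$, so $u=-(a/b)^{\pm1}$. If there is such a point, the residue of (\ref{eq:res}) gives
\begin{equation}\label{eq:new}
\alpha+\beta=0,\qquad\gamma(a-b)=0 .
\end{equation}
Finally, if $\delta$ is a combination of $z_i$ and $z_j$, then $|\delta|=|\delta'|$ forces
\begin{equation}\label{eq:moeb}
y=\text{const}\cdot\frac{bu+a}{au+b},\qquad a\ne b .
\end{equation}

\subsubsection{Four poles on a cubic}

We may assume that $D$ is finite at $B_{12}$ and $B_{34}$. Each of $\delta,\delta'$ is then a combination of $z_1,z_2$ or of $z_3,z_4$.

We first show that $\gamma=0$. In the situation (\ref{eq:moeb}), take the imaginary part of the residue of (\ref{eq:res}) at a zero of $y$. Otherwise $\delta$ and $\delta'$ use different pairs of variables. The form $|\delta|^2-|\delta'|^2$ is diagonal by Lemma~\ref{le:four}(a), and $\im(z_1\bar z_2)$, $\im(z_3\bar z_4)$ are independent. So $\delta$ and $\delta'$ have real coefficients up to scale, and $c=\pm1$. The involution $z\mapsto z^{-1}$ of $\cC$ then reverses each $\dlog z_k$ and fixes $(u-u^{-1})\dlog y$. Again $\gamma=0$.

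If (\ref{eq:new}) held, $\lambda$ would be a multiple of the relation $d\theta_5-d\theta_6=d\theta_i-d\theta_j$, with only two positive entries. Hence, after renumbering,
\[
\dv\delta-\dv\delta'=k(B_{12}-B_{34}),\qquad k\ge1 .
\]
If $k=1$, two distinct lines share a divisor of degree two, so they meet at a node. Thus $\delta\propto z_1-z_2$ and $\delta'\propto z_3-z_4$. The latter is not a combination of $z_1,z_2$, because $l_3+l_4\neq0$ on an irreducible nodal cubic. So $\{i,j\}=\{3,4\}$, which is family 4.

If $k\ge2$, both lines are tangents: $\delta\propto\tau_{12}$ and $\delta'\propto\tau_{34}$. By (\ref{eq:cubic}), $y\propto z_1z_2/(z_3z_4)$. For $\{i,j\}=\{3,4\}$ this is family 1. For $\{i,j\}=\{1,2\}$ we need $\tau_{34}\propto d_{12}$, that is $|l_3|=|l_4|$. This is family 3.

\subsubsection{The four-bar curve is a conic}

Suppose that $D$ has two poles. Since $z_1/z_3=z_4/z_2$, we can number the links so that $(i,j)=(1,3)$ and $\delta$ vanishes at $B_{13}$. Then (\ref{eq:moeb}) holds, so $X$ is in family 8. If the zero of $y$ is not a bond, (\ref{eq:new}) gives $\gamma=0$. Otherwise $y\propto(z_3/z_2)^{\pm1}$. The exponent $-1$ gives a parallel dyad, and $+1$ gives a reversor. For a reversor, $Q-2\gamma N^*$ is a null form of shape (\ref{eq:split}) without the last term, so it equals some $Q_\lambda$.

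Suppose that $D$ has four poles. Then (\ref{eq:new}) holds. If $a\ne b$, we get $\gamma=0$ and family 8. We show that $a=b$ is impossible.

In that case $\dv\delta'$ is self-conjugate. Since $y$ is not constant, $\dv\delta'=\pi+\bar\pi$ and $\dv\delta=2\pi$ for a non-real point $\pi$. So $y$ is a coordinate on $\cC$, with $|y|=1$ on the real points. Write $z_1,\dots,z_4$ as quadratic polynomials in $y$. Then $z=e_0+ye_1+y^2e_2+y^3e_3$ for a basis $e_0,\dots,e_3$ of $V$, where $e_3\propto v_*$ and $\delta(e_0)=\delta(e_1)=0$.

By (\ref{eq:pair}) and (\ref{eq:new}), $Q(\cdot,e_3)$ is a multiple of $\delta$. Thus $e_3$ is isotropic and orthogonal to $e_0$ and $e_1$. By (\ref{eq:sig}), $Q(e_0,e_0)$ and $Q(e_1,e_1)$ are positive. On the other hand, the constant terms of $Q(z,z)$ and $Q(y\,\partial_yz,z)$ give
\[
\sum_k Q(e_k,e_k)=\sum_k k\,Q(e_k,e_k)=0 .
\]
Hence $Q(e_1,e_1)=-2Q(e_0,e_0)$, a contradiction.

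\subsection{Six-bars: the mass distributions}

We have proved the first sentence of Theorem~\ref{th:six}(a) and the necessity in (b). Sufficiency in (b) holds because $Q_\lambda$ and $N^*$ are null.

For (c), we have $U=V$. By (b) and Lemma~\ref{le:normal}, $\sum\kappa_cA_c$ is diagonal on $V$. Take as cycle basis the four-bar and one cycle through the dyad. For the latter, $A_c$ is $\pm ab\im(z_5\bar z_6)$ plus a form in $z_1,\dots,z_4$, so its coefficient vanishes by (\ref{eq:pair}). For the four-bar, $A_c$ has a nonzero imaginary matrix in a real basis, while diagonal forms have real matrices. So its coefficient vanishes too, and the distribution is $\mathcal D(\lambda,\mu)$. The last sentence of (c) follows from Lemma~\ref{le:tree}, since $M=Q_\lambda$ on $V_0$.

It remains to find a balanceable mode in each family. Let $o\le4$, and suppose that $\delta$ is not a multiple of $z_o$. Choose $k\le4$, $k\neq o$, such that $\delta$ is not a combination of $z_o$ and $z_k$, and make $k$ the link opposite to $o$. With $P$ on link $o$ and $P'$ on link $k$, the coefficients of $z_o$ and $z_k$ in $P'-P$ are arbitrary. So a multiple of $\delta$ is realized by a six-bar whose moving links form a tree. By Lemma~\ref{le:tree}, we only need some $Q_\lambda$ that is positive definite on $V_0$. We use
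\[
\min_{az_5+bz_6=\delta}\bigl(\lambda_5|z_5|^2+\lambda_6|z_6|^2\bigr)=\frac{\lambda_5\lambda_6|\delta|^2}{\lambda_5b^2+\lambda_6a^2}\qquad(\lambda_5b^2+\lambda_6a^2>0),
\]
and the same formula for links 3 and 4. The base is link 1 unless stated otherwise.

\emph{Family 1.} Take $\lambda_3=\lambda_5=l_3$, $\lambda_4=\lambda_6=l_4$ and $\lambda_1=\lambda_2=-l_3-l_4$. This works if $l_1^2+l_2^2>(l_3+l_4)^2$, for instance for $l=(6,5,2,4)$.

\emph{Family 2.} The condition is $l_2^2/l_3^2+l_1^2/a^2>4$; see Example~\ref{ex}.

\emph{Families 3, 4, 7, 8.} The following forms come from angle relations. They are positive semidefinite on $V_0$ with a one-dimensional kernel:
\[
\begin{array}{lll}
|z_2|^2+|z_5|^2-|z_6|^2 & \text{in family 3,} & \text{if } l_2>\sqrt2\,l_1;\\
|z_5|^2+|z_6|^2-|z_2|^2 & \text{in family 4,} & \text{if } l=(-5,-6,10,1);\\
|z_3|^2+|z_4|^2-|z_2|^2 & \text{in families 7 and 8,} & \text{if } l_1>\sqrt2\,l_3.
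\end{array}
\]
In each case another relation in Table~\ref{tab} is nonzero on the kernel (take $a\ne b$ in family 8). Add a small multiple of it with the right sign.

\emph{Family 9.} Choose the conic in $z_1,z_3,z_5,z_6$ with lengths as in the last line above. Its form is positive definite on $V_0\cap\{z_2=0\}$. Add a large multiple of $|z_2|^2-|z_1|^2$.

\emph{Family 6.} Take $o=2$, $l=(-2,\,1+\varepsilon,\,1.1,\,-0.1-\varepsilon)$, $a^2=8$ and $\lambda=(-3,1,1,1,2,-2)$. As $\varepsilon\to0^+$, we have $b\to\infty$, while the coefficients of $\delta$ on $z_2=0$ stay bounded. So the minimum $-2|\delta|^2/(b^2-a^2)$ over the dyad tends to zero. The remaining form $|z_3|^2+|z_4|^2-3|z_1|^2$ is positive definite on $z_2=0$, because $3(l_3^2+l_4^2)<l_1^2$ at $\varepsilon=0$.

\emph{Family 5.} Here we take $o=6$ and $\lambda=(1,1,1,1,-2,-2)$, and argue directly. Small joint masses along a spanning tree give each of the links $1,\dots,4$ a positive mass, which makes them physical. Move a still smaller mass $\mu>0$ from the four-bar to link 5. If $a$ is so large that $\mu a^2>2$, a large mass at the fixed pivot of link 5 makes it physical too.

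This completes the proof of Theorem~\ref{th:six}.

\begin{Remark}\label{re:eight}
By Theorem~\ref{th:six}(b), every balanced six-bar has a constant polar moment. This fails for eight links. Build the reversor from two antiparallelograms with base 3 and $l_3>\sqrt2\,l_1$, so that links 2 and 6 counter-rotate about one pivot, and balance it as above. Complete these two links to a parallelogram $c$ by two new links, with small equal inertias and small joint masses. Then $\Gamma_c=0$, but $A_c$ is not constant. Adding a small multiple of $A_c$ to $M$, as in the proof of Lemma~\ref{le:normal}, preserves the balance and makes $f$ vary.
\end{Remark}

\subsection{Generic linkages}

We now prove Theorem~\ref{th:gen}. For a connected graph, let $n+1$ be the number of vertices and $\ell$ the number of independent cycles, so that there are $n+\ell$ edges. We orient the edges. A \emph{circulation} is a linear combination of cycles, viewed as a function on the edges.

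\subsubsection{Reduction to one degree of freedom}

An infinitesimal motion is a vector $\rho$ of joint velocities such that
\begin{equation}\label{eq:inf}
\sum_{e\in c}\pm\rho_e\,(1,p_e)=0\in\R^3\quad\text{for all cycles }c .
\end{equation}
Choose $\rho\neq0$ with minimal support, and lock all joints outside the support. The resulting linkage $G$ is again generic, and it inherits any physical balanced distribution. Its infinitesimal motions are the multiples of $\rho$, and all $\rho_e\ne0$.

The $3\ell$ equations (\ref{eq:inf}) for a cycle basis of $G$ are independent. Indeed, a dependency is a circulation $(k_e,\phi_e)\in\R\times\R^2$ with $k_e+\langle\phi_e,p_e\rangle=0$ for all $e$. The rank is constant near the generic point $p$, so the dependency extends smoothly to nearby $p$. Differentiating with respect to $p_e$ and pairing with $\rho$ gives $\rho_e\phi_e=0$. Thus $\phi=0$ and $k=0$.

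The equations of any subgraph are then independent too, and they have the nonzero solution $\rho$. Therefore
\begin{equation}\label{eq:count}
n=2\ell+1\ \text{ for }G,\qquad n'\ge2\ell'+1\ \text{ for every connected subgraph with an edge.}
\end{equation}
A maximal minor of (\ref{eq:inf}) has degree at most one in each point $p_e$. The substitution $p_e=(x_e,x_e^2)$ keeps its monomials distinct. Fix algebraically independent real numbers $x_e$. Then
\begin{equation}\label{eq:parab}
\text{the equations (\ref{eq:inf}) are independent for }p_e=(x_e,x_e^2).
\end{equation}

The case $\ell=0$ is a single crank, so assume $\ell\geq1$. We shall prove:
\begin{quote}
$(*)$ The motion spans $V$, and along it the $n+\ell$ forms $d\theta_i$ ($i\ne o$) and $\Gamma_c$ are linearly independent over $\R$.
\end{quote}
By Lemma~\ref{le:normal}, a balanced distribution then has $M=0$ on $V_0\neq0$, so it is not physical.

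Wherever the equations (\ref{eq:inf}) are independent, their maximal minors give a polynomial vector field on the space of joint positions whose trajectory is the motion. So $(*)$ is the non-vanishing of certain minors of Taylor coefficients, and these are polynomials in $p$ over $\Q(\ii)$. It is therefore enough to prove $(*)$ for \emph{one} real linkage with graph $G$, in a configuration where (\ref{eq:inf}) is independent. We take a nearly flat one.

\subsubsection{The flat limit}

Let $l_{ci}$ be the signed length of link $i$ in the cycle $c$ when the joints lie at the points $x_e$ of the real axis. For $\vartheta\in\C^n$, with $\vartheta_o=0$, define $F_k(\vartheta)\in\C^\ell$ by
\[
F_k(\vartheta)_c=\sum_il_{ci}\vartheta_i^k=\sum_{e=(i\to j)\in c}x_e(\vartheta_i^k-\vartheta_j^k).
\]

\begin{Lemma}\label{le:flat}
At every nonzero solution of $F_1=F_2=0$, the $2\ell$ differentials of these equations are independent.
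\end{Lemma}

\begin{proof}
First consider any connected graph in which every nonempty subgraph has a vertex of degree at most two, and a solution with $\vartheta_i\ne\vartheta_j$ on all edges. Let the $x_e$ vary too, keeping them distinct. A dependency between the total differentials is a pair of circulations $k,h$ for which
\[
\sum_{e=(i\to j)}x_e\bigl(k_e(\vartheta_i-\vartheta_j)+h_e(\vartheta_i^2-\vartheta_j^2)\bigr)
\]
is stationary. The $x_e$-derivative gives $k_e=-h_e(\vartheta_i+\vartheta_j)$. If $h\neq0$, its support has a vertex $i$ with exactly two edges $e=ij$ and $e'$. The $\vartheta_i$-derivative is $\pm(x_e-x_{e'})h_e(\vartheta_i-\vartheta_j)\ne0$, a contradiction. (The vertex $i$ may be $o$: the equations are invariant under adding a constant to $\vartheta$, so the derivatives sum to zero.)

So the total differentials are independent. The critical values of the projection from the solution set to $x$ lie in a proper subvariety defined over $\Q$. Hence for our $x$ the differentials in $\vartheta$ alone are independent. They vanish on $\vartheta$ by homogeneity, so the graph has $n\ge2\ell+1$.

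By (\ref{eq:count}), all subgraphs of $G$ have average degree less than three, so this argument applies to $G$. It remains to exclude nonzero solutions with $\vartheta_i=\vartheta_j$ on some edges. Contract all these edges. By (\ref{eq:count}), the contracted graph has $n\le2\ell$. Choose a minimal connected subgraph $G'$ of it that has an edge and satisfies $n'\le2\ell'$. Deleting an edge of a cycle shows that $2\ell'\le n'+1$. So $G'$ and all its subgraphs have average degree less than three. The first part of the proof gives $n'\ge2\ell'+1$, a contradiction.
\end{proof}

The $n-1$ equations $F_1=F_2=0$ define a nonempty set $Z\subset\PP^{n-1}$. By the lemma, $T=\ker F_1$ has dimension $\ell+1$, and $Z$ is a reduced complete intersection of $\ell$ quadrics in $\PP(T)$. Hence $Z$ spans $T$, and every quadric on $T$ that vanishes on $Z$ is a combination of the components of $F_2$.

Choose a real $\vartheta^*\in T$ such that $\nu=F_2(\vartheta^*)$ is a regular value of $F_2|_T$. Let $Y=\{\vartheta\in T:F_2(\vartheta)=\nu\}$. Its projective closure is a smooth complete intersection curve, and it meets the hyperplane at infinity transversally in $Z$. In particular $Y$ is connected, and it lies in no affine hyperplane of $T$.

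Use the fundamental cycles of a spanning tree as basis. For each edge outside the tree, shift its pin along one of its two links so that $\sum_il_{ci}$ becomes $\varepsilon^2\nu_c/2$. Substitute $\theta=\varepsilon\vartheta$ in the loop equations
\[
\varepsilon^{-1}\sum_il_{ci}\sin\theta_i=0,\qquad \varepsilon^{-2}\sum_il_{ci}\cos\theta_i=0 .
\]
They are analytic in $(\varepsilon,\vartheta)$, and for $\varepsilon=0$ they define $Y$ and have full rank. So for small $\varepsilon\neq0$ we get a real motion $Y_\varepsilon$ near $\vartheta^*$, on which (\ref{eq:inf}) is independent.

\subsubsection{Proof of $(*)$}

The functions $(z_i-1)/(\ii\varepsilon)$ tend to $\vartheta_i$. So for small $\varepsilon$ the $z_i$ span a space of dimension $\dim T+1=\dim V$. This is the first part of $(*)$.

A path on $Y$ from $\vartheta^*$ to $-\vartheta^*$ persists for small $\varepsilon$. Any linear relation between the forms on $Y_\varepsilon$ therefore continues analytically to $-Y_\varepsilon$. Under $\theta\mapsto-\theta$, the $d\theta_i$ change sign and the $\Gamma_c$ do not. So the two groups can be treated separately.

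\emph{The forms $d\theta_i$.} Suppose that they are dependent for all small $\varepsilon\neq0$. Relations can be chosen integral, so one vector $\lambda\ne0$ serves for uncountably many $\varepsilon$. By analyticity it serves for all, and so $\lambda$ vanishes on $T=T(x)$. Since $\lambda$ is rational and $x$ is generic, it vanishes on $T(x')$ for all $x'$ near $x$.

By the proof of Lemma~\ref{le:flat}, there is a $\vartheta\in T$ with $\vartheta_i\ne\vartheta_j$ on all edges. Every $\vartheta'$ near $\vartheta$ lies in $T(x')$ for $x'_e=x_e(\vartheta_i-\vartheta_j)/(\vartheta'_i-\vartheta'_j)$. Hence $\lambda=0$, a contradiction. So the $d\theta_i$ are independent for arbitrarily small $\varepsilon$.

\emph{The forms $\Gamma_c$.} It is enough to show that the limits of $2\varepsilon^{-2}\Gamma_c$ are independent on $Y$. For a cycle with joints $x_1,\dots,x_r$ and sides $l_k=x_{k+1}-x_k$, the limit is
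\[
\sum_{j<k}l_jl_k(\vartheta_k-\vartheta_j)(d\vartheta_j+d\vartheta_k)
=\frac12\,d\sum_k(x_{k+1}^2-x_k^2)\vartheta_k^2+\sum_{j<k}l_jl_k(\vartheta_kd\vartheta_j-\vartheta_jd\vartheta_k),
\]
where we have used $dF_2=0$. The last sum has at most double poles at $Z$. Suppose that a circulation $\kappa$ gives a relation. The triple poles must cancel, so the corresponding quadric vanishes on $Z$. Hence there is a circulation $h$ such that
\[
\sum_i\sigma_i\vartheta_i^2:=\sum_{e=(i\to j)}(\kappa_ex_e^2+h_ex_e)(\vartheta_i^2-\vartheta_j^2)
\]
vanishes on $T$.

Suppose that $I=\{i\ne o:\sigma_i\ne0\}$ is not empty. The projection of $T$ to $\C^I$ is totally isotropic for a nondegenerate form, so its dimension is at most $|I|/2$. Thus at least $|I|/2$ independent combinations of the components of $F_1$ involve only the variables in $I$. So do the same combinations of $F_2$. At a point of $Z$, these $|I|$ or more equations have independent differentials, all of which vanish on $(\vartheta_i)_{i\in I}$. This vector is therefore zero. But then the quadratic equations have zero differentials, a contradiction.

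So $\sigma_i=0$ for $i\ne o$, and also for $i=o$ because $\sum\sigma_i=0$. This says that $\kappa_ex_e^2+h_ex_e$ is a circulation. By (\ref{eq:parab}), $\kappa=0$. This proves $(*)$ and Theorem~\ref{th:gen}.

\section{Conclusion}

Table~\ref{tab} contains every balanceable mode of a planar six-bar, and Theorem~\ref{th:six}(b) and (c) give its balanced mass distributions. For larger linkages, Theorem~\ref{th:gen} shows that balancing always requires special dimensions. We have not classified those dimensions, and Remark~\ref{re:eight} shows that the six-bar criterion does not carry over unchanged. We do not know whether every balanceable planar linkage has a nonzero angle relation.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|l|l|}
\hline
 & Four-bar & Dyad & Angle relations (up to constants)\\
\hline\hline
1 & cubic & $\delta=\tau_{12}$, $(a,b)=(l_3,l_4)$ & $\theta_3+\theta_5=\theta_4+\theta_6=\theta_1+\theta_2$\\
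\hline
2 & cubic, $l_3=l_4$ & $\delta=\tau_{12}$, $a=b$ & $\theta_3+\theta_4+\theta_5+\theta_6=2\theta_1+2\theta_2$\\
\hline
3 & cubic, $l_3=l_4$ & $\delta=\tau_{12}$, $(a,b)=(l_1,l_2)$ & $\theta_5-\theta_1=\theta_6-\theta_2$\\
 & & & $\quad=\theta_1+\theta_2-\theta_3-\theta_4$\\
\hline
4 & nodal & $\delta=z_1-z_2$, & $\theta_5+\theta_6=\theta_1+\theta_2$,\\
 & & $a^2=b^2=l_3l_4/(l_1l_2)$ & $\theta_5-\theta_6=\theta_3-\theta_4$\\
\hline
5 & nodal & $a=b$; $\delta$ vanishes at the node, & $2\theta_5+2\theta_6=\theta_1+\theta_2+\theta_3+\theta_4$\\
 & & and its third zero is real & \\
\hline
6 & nodal, $l_1=-2$, & $\delta=L_1+\ii L_2$, $L_1^2+L_2^2=\sum l_i^2z_i^2/g_i$, & $2\theta_5-2\theta_6=3\theta_1-\theta_2-\theta_3-\theta_4$\\
 & $l_2,l_3>1$ & $\{a^2,b^2\}=\{8,\ l_2l_3l_4/(g_2g_3g_4)\}$ & \\
\hline
7 & conic & $a=b$, and $\delta$ is one of & $\theta_1+\theta_2=\theta_3+\theta_4$, and\\
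 & & $r_1(z_1+z_2)+\ii r_2(z_1-z_2)+\ii r_3(z_3-z_4)$ & $\theta_5+\theta_6=\theta_1+\theta_2$\\
 & & $z_1+cz_3$ & $\theta_5+\theta_6=\theta_1+\theta_3$\\
 & & $\tau_{13}$ & $\theta_5+\theta_6=\theta_1-\theta_2+2\theta_3$\\
\hline
8 & conic & $|\delta|=|acz_i+bz_j|$ on the conic; & $\theta_1+\theta_2=\theta_3+\theta_4$,\\
 & & $a\ne b$, or the dyad is parallel & $\theta_5-\theta_6=\theta_i-\theta_j$\\
\hline
9 & line & $(z_1,z_3,z_5,z_6)$ moves on a conic & $\theta_1=\theta_2$, $\theta_3=\theta_4$,\\
 & & & and the relation of that conic\\
\hline
\end{tabular}
\caption{The families of balanced six-bars. Here $\sum l_iz_i=0$, $\delta=az_5+bz_6$, $\tau_{ij}=l_jz_i+l_iz_j$ and $g=(1,l_2-1,l_3-1,l_4-1)$. The numbers $r_k$ and the coefficients of $L_1,L_2$ are real, $|c|=1$, and $i,j\le4$. In the nodal rows $\sum l_i=0$; in the other rows $l_i>0$.}
\label{tab}
\end{table}

\end{document}
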